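\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
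\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
\title[Suslin's conjecture and the motivic $t$-structure]{Suslin's Conjecture on Lawson Homology and the Motivic $t$-Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Suslin's conjecture predicts that the cycle map from the Lawson homology \(L_pH_k(X)\) of a complex \(n\)-fold to its Borel--Moore homology is bijective for \(k\geq n+p\) and injective for \(k=n+p-1\). Beilinson showed that the rational surjectivity assertion for smooth projective varieties is equivalent to Grothendieck's standard conjectures. We prove that the whole conjecture, with integral coefficients and for all quasi-projective varieties, follows from the existence of the motivic \(t\)-structure. So do the vanishing and hard Lefschetz conjectures of Friedlander and Mazur, the weak Lefschetz theorem for rational Lawson homology, and the semi-topological Quillen--Lichtenbaum conjecture.

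The proof identifies rational Lawson homology with the Betti realization of the slice filtration and derives all these statements from one amplitude property. In the opposite direction, that property implies the conservativity of the Betti realization, and Suslin's conjecture makes the finite-dimensionality conjecture of Kimura and O'Sullivan equivalent to Voevodsky's smash-nilpotence conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Let \(X\) be a complex quasi-projective variety of dimension \(n\), and let \(\cZ_p(X)\) be its topological group of \(p\)-cycles. The Lawson homology groups of \(X\) come with a cycle map
\[
 \Phi_{p,k}:L_pH_k(X)=\pi_{k-2p}\cZ_p(X)\longrightarrow H_k^{\BM}(X;\Z).
\]
The central problem of the theory is to say where this map loses information. \emph{Suslin's conjecture} asserts that \(\Phi_{p,k}\) is bijective for \(k\geq n+p\) and injective for \(k=n+p-1\); see \cite{FHW}. It contains the older \emph{Friedlander--Mazur vanishing conjecture}, that \(L_pH_k(X)=0\) for \(k>2n\) \cite{FM}. Both are open for one-cycles on threefolds. Below Suslin's range the kernel can be large. It contains the Griffiths groups, the infinite-dimensional groups of \cite{HuAJ}, and the values of the Lawson--Massey brackets recently constructed by Hu \cite{HuMassey}.

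This paper deduces both conjectures from the existence of a motivic \(t\)-structure on Voevodsky's category of rational motives over \(\C\). That hypothesis is itself open, so the main theorem is conditional.

\subsection*{The amplitude property}
Let \(f_pM\to M\) be the \(p\)-th stage of the slice filtration of a motive \(M\), and let \(R\) be the Betti realization. Put
\begin{equation}\label{eq:def}
 H_k(M)=H_k(RM),\qquad L_pH_k(M)=H_k(Rf_pM)\qquad(p,k\in\Z),
\end{equation}
and let \(\Phi:L_pH_k(M)\to H_k(M)\) be the induced map. Theorem~\ref{thm:slice} justifies this notation. The paper is organized around the following statement.

\begin{definition}\label{def:amplitude}
The \emph{amplitude property} is the assertion that, whenever \(M\) is a geometric motive with \(H_k(M)=0\) for all \(k>d\), one has for every \(p\)
\[
 L_pH_k(M)=0\quad(k>d),\qquad \Phi:L_pH_d(M)\hookrightarrow H_d(M).
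\]
\end{definition}

It matters that \(M\) may be mixed. Suslin's conjecture for a smooth projective \(X\) will follow by taking for \(M\) the motive of the complement of a linear section of codimension \(p\).

\subsection*{Earlier work and its role}
With finite coefficients, Suslin's conjecture is a theorem: it follows from \cite{SV96,SV00} and the Bloch--Kato conjecture \cite{VBK}. With integral coefficients it is known for zero-cycles, for divisors, and for various varieties with small Chow groups \cite{FHW,Voineagu}. A recent preprint settles one-cycles on rationally connected varieties \cite{RC}.

The closest predecessor is Beilinson's note \cite{Beilinson}. He proves that the motivic \(t\)-structure implies the standard conjectures, and that these are equivalent to the rational \emph{surjectivity} of \(\Phi_{p,k}\) for \(k\geq n+p\) on smooth projective varieties. Surjectivity asks for the existence of certain correspondences. Injectivity and vanishing concern all families of cycles, over singular parameter spaces of unbounded dimension. As far as we know, they had not been deduced from the general conjectures on motives. Relations between Suslin's conjecture, the hard Lefschetz conjecture of \cite[1.3]{FM}, and a Beauville-type vanishing conjecture are studied in \cite{HuAb,Xu}.

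Our description of Lawson homology is a reformulation of the semi-topological construction of Friedlander and Walker \cite{FW} in terms of the slice filtration of Voevodsky and Huber--Kahn \cite{HK}. One half of it is the analogue for motives of Heller's computation of the semi-topological coefficients of an effective spectrum \cite{Heller}. Section~\ref{sec:nilpotence} uses ideas from Nori's filtration \cite{Nori}, from Friedlander's comparison of it with the \(s\)-filtration \cite{FrGriff}, and from the work of Kahn and Sebastian on odd motives \cite{KS}.

\subsection*{Notation and conventions}
Varieties are reduced quasi-projective schemes over \(\C\). Motives are covariant and have rational coefficients. We write \(\one\) for the unit motive, \(M^\vee\) for the dual, and \(M\{r\}=M(r)[2r]\). Chow groups have rational coefficients. The Lawson homology \(L_pH_k(X)\) and the morphic cohomology \(L^qH^m(X)\) of a variety are integral unless coefficients are displayed. Following \cite[1.2]{Beilinson}, a \emph{motivic \(t\)-structure} is a nondegenerate \(t\)-structure on geometric motives over \(\C\) for which the tensor product and \(R\) are \(t\)-exact.

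\begin{theorem}[Slice formula]\label{thm:slice}
For a smooth variety \(V\) and \(q\geq0\) there are natural isomorphisms
\[
 L^qH^m(V;\Q)\cong L_{-q}H_{-m}\bigl(M(V)^\vee\bigr),
\]
compatible with the cycle maps and with multiplication by Chow classes. In particular, for \(X\) smooth projective of dimension \(n\) and \(0\leq p\leq n\),
\[
 L_pH_k(X;\Q)\cong H_k\bigl(Rf_pM(X)\bigr).
\]
\end{theorem}

\begin{theorem}[Amplitude]\label{thm:amplitude}
If a motivic \(t\)-structure exists, then the amplitude property holds.
\end{theorem}

The principal result is the following.

\begin{theorem}[The conjectures of Suslin and Friedlander--Mazur]\label{thm:main}
Assume that a motivic \(t\)-structure exists, or only that the amplitude property holds. Let \(X\) be a variety of dimension \(n\).
\begin{enumerate}
\item The integral cycle map \(\Phi_{p,k}\) is bijective for \(k\geq n+p\) and injective for \(k=n+p-1\). In particular, \(L_pH_k(X)\) is finitely generated for \(k\geq n+p-1\) and is zero for \(k>2n\).
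\item If \(X\) is smooth, then \(K_j^{\sst}(X)\to ku^{-j}(X(\C))\) is bijective for \(j\geq n-1\) and injective for \(j=n-2\).
\item If \(X\) is smooth projective and \(Y\subset X\) is a smooth ample divisor, then
\[
 L^qH^m(X;\Q)\longrightarrow L^qH^m(Y;\Q)
\]
is bijective for \(m\leq n-2\) and injective for \(m=n-1\).
\item If \(X\) is smooth projective and \(h\) is an ample class, then
\[
 h^r:L^qH^m(X;\Q)\longrightarrow L^{q+r}H^{m+2r}(X;\Q)
\]
is injective for \(m\leq n-r\).
\end{enumerate}
\end{theorem}

The \(t\)-structure also says which part of the motive is responsible for the kernel outside Suslin's range.

\begin{theorem}[The kernel of the cycle map]\label{thm:kernel}
Assume that a motivic \(t\)-structure exists. Let \(X\) be smooth projective, and write \(M(X)=\bigoplus_aS_a[i_a]\) with each \(S_a\) simple in the heart. Then
\[
 \ker\Phi_{p,k}\otimes\Q=\bigoplus L_pH_k\bigl(S_a[i_a]\bigr),
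\]
where the sum is over those \(a\) for which \(i_a>k\) and \(S_a(-p)\) is not effective. In particular, if \(\Phi_{p,i}\otimes\Q\) is surjective for all \(i>k\), then it is injective for all \(i\geq k\).
\end{theorem}

The last two results go from Lawson homology back to motives. Neither assumes a \(t\)-structure.

\begin{theorem}[Conservativity]\label{thm:conservative}
The amplitude property implies the standard conjectures over \(\C\) and the conservativity of \(R\) on geometric motives.
\end{theorem}

\begin{theorem}[Middle-dimensional cycles and smash-nilpotence]\label{thm:nilpotence}
Assume Suslin's conjecture with rational coefficients for all smooth projective varieties.
\begin{enumerate}
\item Every homologically trivial cycle on a smooth projective variety is a sum of images, under correspondences, of homologically trivial \(j\)-cycles on smooth projective varieties of dimension \(2j+1\), for various \(j\geq0\).
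\item All Chow motives over \(\C\) are finite-dimensional if and only if all numerically trivial cycles over \(\C\) are smash-nilpotent.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects the results that we use, and Section~\ref{sec:slice} proves the slice formula. Section~\ref{sec:amplitude} proves Theorems~\ref{thm:amplitude} and~\ref{thm:kernel}. Sections~\ref{sec:suslin}--\ref{sec:lefschetz} prove Theorem~\ref{thm:main} and give applications to abelian varieties and to Lawson--Massey brackets. Sections~\ref{sec:conservative}--\ref{sec:nilpotence} prove the two converse results. Section~\ref{sec:scope} records what remains open.

\section{Motives, weights, and semi-topological complexes}\label{sec:prelim}
\subsection{Geometric motives and effective covers}
Let \(\DM_{\gm}\) be the stable \(\infty\)-category of geometric motives over \(\C\), and let \(\DM\) be its ind-completion. Mapping complexes are denoted by \(\map\). Let \(\cE_p\subset\DM_{\gm}\) be the thick subcategory generated by the \(M(X)(p)\), with \(X\) smooth projective. Thus \(\cE_0\) is the category of effective geometric motives. We use the following results from \cite[\S\S3.5, 4.1--4.3]{Vtri}.
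\begin{enumerate}
\item[(M1)] For every variety \(U\), possibly singular, \(M(U)\in\cE_0\). If \(U\) is projective of dimension at most \(n\), then \(M(U)\) lies in the thick subcategory generated by smooth projective varieties of dimension at most \(n\). One has \(M(U\times V)=M(U)\otimes M(V)\), and \(\map(M(U),\one(q))\) is the motivic cohomology of \(U\) in the cdh topology.
\item[(M2)] The category \(\DM_{\gm}\) is rigid, and \(M(X)^\vee=M(X)\{-n\}\) for \(X\) smooth projective of dimension \(n\). A smooth closed subvariety \(Y\subset X\) of codimension \(p\) gives a Gysin triangle
\[
 M(X\smallsetminus Y)\longrightarrow M(X)\longrightarrow M(Y)\{p\}.
\]
\item[(M3)] Chow motives form a full subcategory of the homotopy category, and \(\Hom(\one,M(X)\{-j\})=\CH_j(X)\) for \(X\) smooth projective. For Chow motives \(P,Q\), one has \(\Hom(P,Q[k])=0\) when \(k>0\).
\end{enumerate}

The Betti realization is an exact tensor functor with \(RM(U)=C_*(U(\C);\Q)\). We extend it to a colimit-preserving functor \(R:\DM\to D(\Q)\). For geometric \(M\), the groups \(H_k(M)\) carry functorial mixed Hodge structures, compatible with triangles, and \(H_k(P)\) is pure of weight \(-k\) for a Chow motive \(P\) \cite{Huber}.

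The inclusion of \(\operatorname{Ind}\cE_p\) in \(\DM\) has a right adjoint. Its composite with the inclusion is the exact functor \(f_p\). Explicitly,
\begin{equation}\label{eq:cover}
 f_pM=\colim_{N\to M,\ N\in\cE_p}N,
\end{equation}
and this colimit is filtered. One has \(f_{p+r}(M(r))=(f_pM)(r)\). After a choice of basis of \(R\one(1)\), this gives
\begin{equation}\label{eq:twist}
 L_pH_k(M\{r\})=L_{p-r}H_{k-2r}(M).
\end{equation}

\begin{lemma}[Generators and relations]\label{lem:symbols}
Every element of \(L_pH_k(M)\) is represented by a pair \([g,\nu]\), where \(g:N\to M\), \(N\in\cE_p\), and \(\nu\in H_k(N)\). One has \(\Phi[g,\nu]=g_*\nu\). Moreover, \([g,\nu]=0\) if and only if \(g\) factors through a morphism \(a:N\to N'\) in \(\cE_p\) with \(a_*\nu=0\). If \(M\in\cE_p\), then \(\Phi\) is bijective.
\end{lemma}
\begin{proof}
Both \(R\) and \(H_k\) commute with the filtered colimit \eqref{eq:cover}. If \(M\in\cE_p\), then \(f_pM=M\).
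\end{proof}

\subsection{Weight presentations}\label{ss:weights}
This subsection is needed only in Sections~\ref{sec:conservative}--\ref{sec:nilpotence}. Let \(\cC\) be a class of Chow motives closed under finite sums and direct summands, and let \(\cT\) be the thick subcategory that it generates. Let \(\cT_{\geq a}\), respectively \(\cT_{\leq a}\), be the closure under extensions and summands of the objects \(P[k]\) with \(P\in\cC\) and \(k\geq a\), respectively \(k\leq a\).

By (M3) and Bondarko's theorem \cite[\S\S4.3, 5.2]{Bondarko}, these classes form a bounded weight structure with heart \(\cC\). Thus every \(N\in\cT\) lies in a triangle
\[
 N_{\leq a}\longrightarrow N\longrightarrow N_{\geq a+1}
\]
with outer terms in \(\cT_{\leq a}\) and \(\cT_{\geq a+1}\), and \(N_{\leq0}\in\cC\) if \(N\in\cT_{\geq0}\). Applying this twice to \(N\in\cT_{\geq0}\) gives triangles
\begin{equation}\label{eq:presentation}
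 N'\longrightarrow Q\xrightarrow{\ \pi\ }N,\qquad
 Q_1\longrightarrow N'\longrightarrow N''
\end{equation}
with \(Q,Q_1\in\cC\), \(N'\in\cT_{\geq0}\), and \(N''\in\cT_{\geq1}\). We write \(\delta:Q_1\to Q\) for the composite. It satisfies \(\pi\delta=0\).

\subsection{The Friedlander--Walker construction}
Let \(\Delta^d_{\tp}\) be the topological simplex. For a presheaf of complexes \(F\) on varieties, put
\[
 F^{\sst}=\Bigl|\,[d]\longmapsto\colim_{\Delta^d_{\tp}\to U(\C)}F(U)\Bigr|.
\]
The inner colimit runs over varieties \(U\) equipped with a continuous map from the simplex, and it is filtered. The bars denote the direct-sum total complex. We use three results.
\begin{enumerate}
\item[(S1)] If a presheaf of abelian groups \(A\) vanishes on smooth varieties, then \(A^{\sst}\) is acyclic \cite[\S2]{FW}.
\item[(S2)] Let \(V\) be smooth, let \(q\geq0\), and let \(Z^q_V(U)\) be the value on \(V\times U\) of the Suslin complex of the presheaf \(z_{\mathrm{equi}}(\PP^q,0)/z_{\mathrm{equi}}(\PP^{q-1},0)\). Then
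\[
 H_j\bigl((Z_V^q)^{\sst}\bigr)=L^qH^{2q-j}(V).
\]
Products are induced by products of cocycles. The cycle map is induced by restricting the topological realization of a cocycle on \(V\times U\) to \(V(\C)\times\Delta^d_{\tp}\). See \cite{FW,FHW} and \cite[Theorem~4.11 and Proposition~5.6]{Heller}.
\item[(S3)] For \(X\) smooth of dimension \(n\) and \(0\leq q\leq n\), duality identifies \(L^qH^m(X)\) with \(L_{n-q}H_{2n-m}(X)\), compatibly with the cycle maps. The map \(L^qH^m(X)\to H^m(X;\Z)\) is bijective for \(q\geq n\). The group \(L^qH^{2q}(X)\) is the group of codimension-\(q\) cycles modulo algebraic equivalence. See \cite{FLduality,FHW}.
\end{enumerate}

\section{Lawson homology and the slice filtration}\label{sec:slice}
For \(M\in\DM\), define
\[
 \Gamma(M)=\bigl(U\longmapsto\map(M(U),M)\bigr)^{\sst}\in D(\Q).
\]
Each \(M(U)\) is compact, so \(\Gamma\) is exact and preserves colimits. A continuous map \(\Delta^d_{\tp}\to U(\C)\) induces
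\[
 \map(M(U),M)\longrightarrow\map\bigl(C_*(U(\C);\Q),RM\bigr)
 \longrightarrow\map\bigl(C_*(\Delta^d_{\tp};\Q),RM\bigr).
\]
As \(d\) varies, the last term is equivalent to the constant simplicial object \(RM\). We obtain a natural transformation \(c:\Gamma\to R\).

\begin{lemma}[Comparison with morphic cohomology]\label{lem:gamma}
For \(V\) smooth and \(q\geq0\),
\[
 H_j\Gamma\bigl(M(V)^\vee\{q\}\bigr)\cong L^qH^{2q-j}(V;\Q)\qquad(j\in\Z).
\]
The isomorphism is compatible with pullback and with multiplication by Chow classes, and it identifies \(c\) with the cycle map.
\end{lemma}
\begin{proof}
By (M1) and (M2), the left side is \(H_j(G^{\sst})\), where
\[
 G(U)=\map\bigl(M(V\times U),\one\{q\}\bigr).
\]
The map from sections to cdh hypercohomology is a morphism of presheaves \(Z^q_V\otimes\Q\to G\). It is a quasi-isomorphism on smooth \(U\) by \cite[Theorem~8.1]{FV}. Let \(K\) be its cone. The homology presheaves of \(K\) vanish on smooth varieties, so by (S1) the \(E^2\)-term of the skeletal spectral sequence
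\[
 E^2_{a,b}=H_a\bigl((H_bK)^{\sst}\bigr)\Longrightarrow H_{a+b}(K^{\sst})
\]
is zero. The skeletal filtration is bounded below and exhaustive, so this spectral sequence converges even if \(K\) is unbounded. Hence \(K^{\sst}=0\), and (S2) gives the isomorphism.

The morphism \(Z_V^q\otimes\Q\to G\) sends a cocycle to its motivic class. It is therefore compatible with pullbacks, products, and topological realization. By (S2) and the definition of \(c\), the same holds after applying \((-)^{\sst}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
For \(M\in\DM\), consider the commutative square
\[
\begin{tikzcd}
 \Gamma(f_0M)\arrow[r]\arrow[d,"c"']&\Gamma(M)\arrow[d,"c"]\\
 Rf_0M\arrow[r]&RM.
\end{tikzcd}
\]
Every \(M(U)\) is effective, so \(\map(M(U),f_0M)\simeq\map(M(U),M)\) by adjunction. Thus the top arrow is an equivalence.

If \(X\) is smooth projective of dimension \(n\), then \(M(X)=M(X)^\vee\{n\}\). By Lemma~\ref{lem:gamma} and (S3), \(c\) is an equivalence on \(M(X)\). These objects generate \(\operatorname{Ind}\cE_0\) under colimits and shifts, which both \(\Gamma\) and \(R\) preserve. Thus the left arrow is an equivalence as well.

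Consequently \(\Gamma\simeq Rf_0\), and \(c\) corresponds to \(\Phi\). Take \(M=M(V)^\vee\{q\}\). Lemma~\ref{lem:gamma} and \eqref{eq:twist} give the first formula. The second follows from it by (M2), (S3), and \eqref{eq:twist}, with \(q=n-p\) and \(m=2n-k\).
\end{proof}

\begin{corollary}\label{cor:connective}
Let \(P\) be a Chow motive. Then \(L_0H_k(P)=0\) for \(k<0\), and \(z\mapsto[z,1]\) identifies \(L_0H_0(P)\) with \(\Hom(\one,P)\) modulo algebraic equivalence.
\end{corollary}
\begin{proof}
The motive \(P\) is a summand of a sum of motives \(M(X)^\vee\{q\}\) with \(X\) smooth projective. Multiplying \(X\) by a projective space, we may assume \(q\geq0\). Now apply Theorem~\ref{thm:slice}, (S2), and (S3).
\end{proof}

\section{The amplitude theorem}\label{sec:amplitude}
In this section we assume that a motivic \(t\)-structure exists. We use homological indexing, with homology objects \(\cH_k(M)\) and truncation triangles \(\tau_{>d}M\to M\to\tau_{\leq d}M\). Beilinson proves the following \cite[1.3--1.5]{Beilinson}.
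\begin{enumerate}
\item[(T1)] The \(t\)-structure is bounded, and the objects of its heart have finite length. The functor \(R\) is exact and faithful on the heart, and \(R\cH_k(M)=H_k(M)\).
\item[(T2)] For \(X\) smooth projective, \(M(X)\) is a finite direct sum of shifts of simple objects of the heart.
\end{enumerate}

\subsection{Truncation preserves effectivity}
No compatibility with effective motives is included in the definition of a motivic \(t\)-structure. It is a consequence.

\begin{lemma}\label{lem:effective}
Let \(N\in\cE_p\). Every subquotient of every \(\cH_k(N)\) lies in \(\cE_p\), and so does every truncation of \(N\).
\end{lemma}
\begin{proof}
The Tate twist is \(t\)-exact, so we may take \(p=0\). Let \(\mathcal S\) be the Serre subcategory of the heart formed by the objects all of whose simple subquotients lie in \(\cE_0\). Since lengths are finite and \(\cE_0\) is closed under extensions, \(\mathcal S\subset\cE_0\).

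The motives whose homology objects all lie in \(\mathcal S\) form a thick subcategory. If \(X\) is smooth projective, then by (T2) each simple subquotient of \(\cH_k(M(X))\) is a shift of a direct summand of \(M(X)\), and so lies in \(\cE_0\). Hence this thick subcategory contains \(\cE_0\). This proves the first assertion. A truncation of \(N\) is a finite iterated extension of objects \(\cH_k(N)[k]\), which proves the second.
\end{proof}

\subsection{Killing classes inside the effective category}
\begin{proof}[Proof of Theorem~\ref{thm:amplitude}]
Suppose that \(H_k(M)=0\) for \(k>d\). By (T1), \(M=\tau_{\leq d}M\). Let \(x=[g,\nu]\in L_pH_k(M)\), with \(g:N\to M\) and \(N\in\cE_p\).

Since \(\Hom(\tau_{>d}N,M)=0\), the morphism \(g\) factors through \(\tau_{\leq d}N\). This object lies in \(\cE_p\) by Lemma~\ref{lem:effective}. Replacing \(\nu\) by its image, we may therefore assume \(N=\tau_{\leq d}N\). If \(k>d\), then \(\nu=0\), and so \(x=0\).

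Now suppose that \(k=d\) and \(\Phi(x)=g_*\nu=0\). Put
\[
 K=\ker\bigl(\cH_d(N)\longrightarrow\cH_d(M)\bigr).
\]
Then \(K\in\cE_p\) by Lemma~\ref{lem:effective}, and \(\nu\in RK\) by the exactness of \(R\). As \(N\) and \(M\) have no homology above degree \(d\), there is a commutative diagram
\[
\begin{tikzcd}
 K[d]\arrow[r]&\cH_d(N)[d]\arrow[r]\arrow[d]&N\arrow[d,"g"]\\
 &\cH_d(M)[d]\arrow[r]&M.
\end{tikzcd}
\]
The composite \(K[d]\to M\) is zero. Hence \(g\) factors through \(N'=\cone(K[d]\to N)\in\cE_p\). The class \(\nu\) dies in \(H_d(N')\), so \(x=0\) by Lemma~\ref{lem:symbols}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let \(S\) be a simple object of the heart. If \(S\in\cE_p\), then \(\Phi\) is bijective for \(S\) in all degrees.

Suppose that \(S\notin\cE_p\). For \(g:N\to S\) with \(N\in\cE_p\), the image of \(\cH_0(g)\) lies in \(\cE_p\) by Lemma~\ref{lem:effective}, so it is zero. Hence \(\Phi=0\) for \(S\). Theorem~\ref{thm:amplitude} then gives \(L_pH_k(S)=0\) for all \(k\geq0\).

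Summing over the \(S_a[i_a]\) gives the formula for the kernel. It also shows that \(\Phi_{p,i}\otimes\Q\) is surjective exactly when every \(S_a\) with \(i_a=i\) lies in \(\cE_p\). The last assertion follows.
\end{proof}

\section{Suslin's conjecture and Friedlander--Mazur vanishing}\label{sec:suslin}
In Sections~\ref{sec:suslin}--\ref{sec:lefschetz} we assume only the amplitude property. Put
\[
 C_p(M)=\cone(Rf_pM\longrightarrow RM).
\]
This is an exact functor of \(M\), and it vanishes on \(\cE_p\). If \(H_k(M)=0\), then \(H_kC_p(M)\) is the kernel of \(\Phi\) in degree \(k-1\). The amplitude property therefore says precisely that
\begin{equation}\label{eq:amplitude-cone}
 H_k(M)=0\ \text{ for all }k>d
 \quad\Longrightarrow\quad
 H_kC_p(M)=0\ \text{ for all }k>d.
\end{equation}

\subsection{The complement of a linear section}
\begin{proposition}[The smooth projective case]\label{prop:smooth}
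Theorem~\ref{thm:main}(1) holds for \(X\) smooth, connected, and projective.
\end{proposition}
\begin{proof}
The case \(p=0\) is the Dold--Thom theorem. If \(p>n\), then the Lawson groups are zero, and \(H_k(X;\Z)=0\) for \(k\geq n+p\). Assume \(1\leq p\leq n\).

Let \(Y\subset X\) be a smooth intersection of \(p\) hyperplanes, of codimension \(p\), and put \(U=X\smallsetminus Y\). The third term of the Gysin triangle
\[
 M(U)\longrightarrow M(X)\longrightarrow M(Y)\{p\}
\]
lies in \(\cE_p\). Hence \(C_p(M(U))\simeq C_p(M(X))\). The variety \(U\) is the union of \(p\) affine open subsets, and their intersections are affine. The Andreotti--Frankel theorem and Mayer--Vietoris give \(H_k(U;\Q)=0\) for \(k>n+p-1\). By \eqref{eq:amplitude-cone},
\begin{equation}\label{eq:rational}
 H_kC_p(M(X))=0\qquad(k\geq n+p).
\end{equation}

Now let \(C\) be the cone of the integral cycle map, so that there are exact sequences
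\[
 H_{k+1}(C)\longrightarrow L_pH_k(X)\longrightarrow H_k(X;\Z)\longrightarrow H_k(C).
\]
Let \(k\geq n+p\). By Theorem~\ref{thm:slice} and \eqref{eq:rational}, \(H_k(C)\) is a torsion group. For a prime \(\ell\), Suslin's conjecture holds with coefficients \(\Z/\ell\) \cite{SV96,SV00,VBK}; see also \cite[2.1]{Beilinson}. Thus \(H_{k+1}(C\otimes^{\mathbf L}\Z/\ell)=0\). This group surjects onto the \(\ell\)-torsion of \(H_k(C)\). Hence \(H_k(C)=0\) for all \(k\geq n+p\), as required.
\end{proof}

\subsection{Open and singular varieties}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
For a closed subvariety \(Z\subset W\) there is a localization sequence
\[
 \cdots\to L_pH_k(Z)\to L_pH_k(W)\to L_pH_k(W\smallsetminus Z)\to L_pH_{k-1}(Z)\to\cdots,
\]
which \(\Phi\) maps to the Borel--Moore sequence \cite{LF92,LF93}. We argue by induction on \(n\).

First let \(U\) be smooth of dimension at most \(n\), with a smooth projective compactification \(W\) and boundary \(Z\). For \(W\), the map \(\Phi_{p,k}\) is surjective when \(k\geq n+p\) and injective when \(k\geq n+p-1\), by Proposition~\ref{prop:smooth}. For \(Z\), both bounds are lower by one, by induction. The four lemmas give the assertion for \(U\).

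For general \(X\), take \(W=X\) and let \(Z\) be the singular locus. The assertion is known for \(Z\) and for \(X\smallsetminus Z\), and the four lemmas give it for \(X\). Finite generation follows from injectivity. So does the vanishing for \(k>2n\), since we may assume \(p\leq n\).

Part (2) follows from part (1) by comparing the semi-topological Atiyah--Hirzebruch spectral sequence with the topological one. This implication is proved in \cite{FHW}.
\end{proof}

For a smooth projective threefold, the theorem says that every Lawson group other than \(L_1H_2\) embeds in singular homology. The Griffiths group is then the whole kernel of the cycle map.

\section{Lefschetz theorems and secondary operations}\label{sec:lefschetz}
For a geometric motive \(F\), write
\[
 H^m[F]=H_{-m}(F),\qquad L^qH^m[F]=L_{-q}H_{-m}(F).
\]
By Theorem~\ref{thm:slice}, for \(F=M(X)^\vee\) these are the rational singular and morphic cohomology of \(X\). The amplitude property gives
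\begin{equation}\label{eq:amplitude-coh}
 H^m[F]=0\ \text{ for all }m<e
 \quad\Longrightarrow\quad
 L^qH^m[F]=0\ \text{ for all }m<e,
\end{equation}
together with the injectivity of the cycle map in degree \(e\).

\subsection{Weak and hard Lefschetz}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let \(F\) be the fibre of \(M(X)^\vee\to M(Y)^\vee\). Then \(H^m[F]=H^m(X,Y;\Q)\), which vanishes for \(m<n\). By \eqref{eq:amplitude-coh}, so does \(L^qH^m[F]\). The long exact sequence gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
By part (1) and \cite[2.2]{Beilinson}, the standard conjectures hold. Hence there is a correspondence \(\lambda:M(X)^\vee\{r\}\to M(X)^\vee\) such that \(u=\lambda\circ h^r\) acts as the identity on \(H^m(X;\Q)\) for \(m\leq n-r\). One may take for \(\lambda\) a cycle inducing the \(r\)-th power of the operator \(\Lambda\) of \cite{Kleiman}.

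Let \(F\) be the fibre of \(u\). Then \(H^m[F]=0\) for \(m\leq n-r\). By \eqref{eq:amplitude-coh}, \(L^qH^m[F]=0\) in the same range. Thus \(u\), and with it \(h^r\), is injective on \(L^qH^m(X;\Q)\) for \(m\leq n-r\).
\end{proof}

\subsection{Two applications}
The first application is the Beauville-type vanishing considered in \cite{HuAb,Xu}.

\begin{corollary}[Abelian varieties]
Assume the amplitude property. Let \(A\) be an abelian variety and let \(N\geq2\). The eigenvalues of \([N]^*\) on \(L^qH^m(A;\Q)\) are among the \(N^i\) with \(i\leq m\), and the \(N^m\)-eigenspace embeds in \(H^m(A;\Q)\).
\end{corollary}
\begin{proof}
By \cite{DeMu}, \(M(A)^\vee=\bigoplus_iF_i\), where \([N]^*\) acts on \(F_i\) by \(N^i\) and \(F_i\) has cohomology only in degree \(i\). Apply the amplitude property to each \(F_i\).
\end{proof}

The second gives a range in which the phenomenon found in \cite{HuMassey}, a nonzero bracket whose singular counterpart vanishes, cannot occur.

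\begin{corollary}[Detection of Lawson--Massey brackets]
Assume the amplitude property. Let \(X\) be smooth projective, and let \(a_i\in L^{q_i}H^{m_i}(X)\) satisfy \(a_1a_2=a_2a_3=0\). Put \(e_i=m_i-q_i\), and suppose that
\[
 e_1+e_2\leq1,\qquad e_2+e_3\leq1,\qquad e_1+e_2+e_3\leq2.
\]
Then \(\langle a_1,a_2,a_3\rangle\) contains zero if and only if the corresponding singular bracket does.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(1) and (S3), \(L^qH^m(X)\to H^m(X;\Z)\) is bijective for \(m\leq q\) and injective for \(m=q+1\). The bracket is a coset of
\[
 a_1L^{q_2+q_3}H^{m_2+m_3-1}(X)+L^{q_1+q_2}H^{m_1+m_2-1}(X)\,a_3,
\]
and it maps into the singular bracket \cite{HuMassey}. By the first two inequalities, this subgroup maps onto the singular indeterminacy. Hence the bracket maps onto the singular bracket. By the third inequality, the cycle map is injective on the group containing the bracket.
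\end{proof}

\section{What the amplitude property requires}\label{sec:conservative}
Lawson homology detects the vanishing of a motive, with no conjectural input.

\begin{proposition}[Detection by Lawson homology]\label{prop:detection}
If \(M\neq0\) is a geometric motive, then \(L_0H_k(P\otimes M)\neq0\) for some Chow motive \(P\) and some \(k\).
\end{proposition}
\begin{proof}
Apply Section~\ref{ss:weights} with \(\cC\) the class of all Chow motives, so that \(\cT=\DM_{\gm}\). The weight structure is bounded and \(M\neq0\). After a shift, we may assume that \(M\in\cT_{\geq0}\) and \(M\notin\cT_{\geq1}\). Choose a presentation \eqref{eq:presentation} with \(N=M\), and suppose that \(L_0H_0(Q^\vee\otimes M)=0\).

By Corollary~\ref{cor:connective}, \(L_0H_0\) vanishes on \(\cT_{\geq1}\), and in particular on \(Q^\vee\otimes N''\). The two triangles then show that
\[
 \delta_*:L_0H_0(Q^\vee\otimes Q_1)\longrightarrow L_0H_0(Q^\vee\otimes Q)
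\]
is surjective. By the same corollary, there is \(\sigma:Q\to Q_1\) such that \(\delta\sigma-\id_Q\) is algebraically trivial. An algebraically trivial self-correspondence is nilpotent, by the theorem of Voevodsky and Voisin \cite{Vnil,Voisin}. Hence \(\delta\sigma\) is invertible.

Since \(\pi\delta=0\), it follows that \(\pi=0\). Then \(M\) is a summand of \(N'[1]\in\cT_{\geq1}\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conservative}]
The standard conjectures follow from Theorem~\ref{thm:main}(1) and \cite[2.2]{Beilinson}. Suppose that \(RM=0\). Then \(R(P\otimes M)=0\) for every Chow motive \(P\). The amplitude property applies to \(P\otimes M\) with every \(d\), so all of its Lawson groups vanish. By Proposition~\ref{prop:detection}, \(M=0\).
\end{proof}

\section{Middle-dimensional cycles and smash-nilpotence}\label{sec:nilpotence}
In this section we assume only Suslin's conjecture with rational coefficients for smooth projective varieties. By \cite[2.2]{Beilinson}, the standard conjectures hold. In particular, homological and numerical equivalence agree, the K\"unneth projectors are algebraic, and the category of homological motives is semisimple \cite{Kleiman,Jannsen}.

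\subsection{From mixed to pure factorizations}
\begin{lemma}\label{lem:purify}
Let \(\cC\) and \(\cT\) be as in Section~\ref{ss:weights}. Let \(P\) be a Chow motive, and suppose that \(z:\one\to P\) factors as
\[
 \one\xrightarrow{\ a\ }N\xrightarrow{\ b\ }P,\qquad N\in\cT,\quad Ra=0.
\]
Then \(z\) factors through a homologically trivial morphism \(\one\to Q\) with \(Q\in\cC\).
\end{lemma}
\begin{proof}
By (M3), \(\Hom(N_{\leq-1},P)=0\). Thus \(b\) factors through \(N_{\geq0}\), and we may assume \(N\in\cT_{\geq0}\). Choose a presentation \eqref{eq:presentation}. Since \(\Hom(\one,N'[1])=0\), we have \(a=\pi a_0\) for some \(a_0:\one\to Q\). As \(Ra=0\), the class of \(a_0\) in \(H_0(Q)\) comes from \(H_0(N')\).

The mixed Hodge structure
\[
 \im\bigl(H_0(N')\to H_0(Q)\bigr)\big/\im\bigl(H_0(Q_1)\to H_0(Q)\bigr)
\]
is pure of weight zero. It is also a subquotient of \(H_0(N'')\), whose weights are at least one. It is therefore zero, and the class of \(a_0\) lies in the image of \(\delta\).

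By semisimplicity, there is \(\sigma:Q\to Q_1\) with \(R(\delta\sigma\delta)=R\delta\). Then \(a_1=a_0-\delta\sigma a_0\) is homologically trivial, and \(b\pi a_1=ba=z\).
\end{proof}

\subsection{Two reductions}
A cycle of \emph{type \((j,n)\)} is a homologically trivial \(j\)-cycle on a connected smooth projective variety of dimension \(n\). We order types lexicographically. A cycle is \emph{reducible} if it is a finite sum of images, under correspondences, of cycles of smaller type.

\begin{proposition}\label{prop:reduce}
A cycle \(z\in\CH_j(Y)\) of type \((j,n)\) with \(n\neq2j+1\) is reducible.
\end{proposition}
\begin{proof}
Regard \(z\) as a morphism \(\one\to P=M(Y)\{-j\}\).

Suppose first that \(n\leq2j\). If \(n=0\), then \(z=0\), so assume \(n,j\geq1\). Then \(\one\in\cE_{1-j}\), and \(z\) defines a class
\[
 [z,1]\in L_{1-j}H_0(P)=L_1H_{2j}(Y;\Q)
\]
with zero image in homology. Since \(2j\geq n\), Suslin's conjecture for one-cycles gives \([z,1]=0\). By Lemma~\ref{lem:symbols}, \(z\) factors through some \(a:\one\to N\) with \(N\in\cE_{1-j}\) and \(Ra=0\). Apply Lemma~\ref{lem:purify}, taking for \(\cC\) the summands of the motives \(M(T)\{1-j\}\) with \(T\) smooth projective. It expresses \(z\) through homologically trivial \((j-1)\)-cycles.

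Now suppose that \(n\geq2j+2\). Let \(D\subset Y\) be a hypersurface section, possibly singular, that contains the support of a representative of \(z\). Then \(z\) factors through some \(a:\one\to M(D)\{-j\}\). The variety \(Y\smallsetminus D\) is smooth and affine, and \(2n-2j-1>n\), so
\[
 H_{2j+1}(Y,D;\Q)=H^{2n-2j-1}(Y\smallsetminus D;\Q)=0.
\]
Thus \(H_{2j}(D;\Q)\to H_{2j}(Y;\Q)\) is injective, and \(Ra=0\). By (M1), Lemma~\ref{lem:purify} applies with \(\cC\) the summands of the motives \(M(T)\{-j\}\), where \(T\) is smooth projective of dimension less than \(n\). It expresses \(z\) through cycles of type \((j,n')\) with \(n'<n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotence}]
Part (1) follows from Proposition~\ref{prop:reduce} by induction on the type.

In part (2), it is known that smash-nilpotence implies finite-dimensionality; see \cite[Chapter~12]{Andre}. Conversely, assume that all Chow motives are finite-dimensional. Smash-nilpotent cycles are stable under sums and correspondences. By induction on the type and Proposition~\ref{prop:reduce}, it suffices to write a cycle \(z\in\CH_j(Y)\) of type \((j,2j+1)\) as the sum of a smash-nilpotent cycle and a reducible one.

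By assumption, \(M(Y)=M^+\oplus M^-\), with \(\bigwedge^NM^+=0\) and \(\operatorname{Sym}^NM^-=0\) for large \(N\). The two summands realize the even and the odd homology of \(Y\). Write \(z=z^++z^-\) accordingly; both terms are homologically trivial. The morphism \((z^-)^{\otimes N}\) is invariant under the symmetric group, so it factors through \(\operatorname{Sym}^N(M^-\{-j\})=0\). Thus \(z^-\) is smash-nilpotent.

Let \(Y'\subset Y\) be a smooth hyperplane section. By the Lefschetz theorem, \(H_i(Y')\to H_i(Y)\) is surjective for \(i\leq2j\), and the Gysin map \(H_i(Y)\to H_{i-2}(Y')\) is injective for \(i\geq2j+2\). Every even degree lies in one of these ranges. By semisimplicity, there are morphisms of Chow motives
\[
 M^+\xrightarrow{\ \alpha\ }M(Y')\oplus M(Y')\{1\}\xrightarrow{\ \beta\ }M^+
\]
such that \(\beta\alpha-\id\) is homologically trivial. This endomorphism is nilpotent by \cite[Proposition~7.5]{Kimura}, so \(\beta\alpha\) is invertible. Hence \(z^+\) is the image of \(\alpha z^+\) under the correspondence \((\beta\alpha)^{-1}\beta\). The two components of \(\alpha z^+\) are homologically trivial cycles on \(Y'\), of dimensions \(j\) and \(j-1\). Since \(\dim Y'=2j\), they have smaller type, and \(z^+\) is reducible.
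\end{proof}

\section{Scope, dependencies, and remaining questions}\label{sec:scope}
We have not proved Suslin's conjecture, and we obtain no new unconditional case of it. Theorem~\ref{thm:slice} and Proposition~\ref{prop:detection} assume no conjecture. The other main results are implications:
\[
 \text{motivic $t$-structure}\ \Longrightarrow\ \text{amplitude property}\ \Longrightarrow\
 \begin{cases}
 \text{Suslin's conjecture},\\
 \text{Friedlander--Mazur vanishing},\\
 \text{weak and hard Lefschetz},\\
 \text{conservativity of }R.
 \end{cases}
\]
In particular, a single nonzero group \(L_pH_k(X)\) with \(k>2\dim X\) would disprove the existence of the motivic \(t\)-structure.

The \(t\)-structure enters only in Section~\ref{sec:amplitude}, through Beilinson's results (T1) and (T2). We do not assume the Hodge conjecture, or that \(\DM_{\gm}\) is the derived category of its heart. The Bloch--Kato theorem is used only to pass from rational to integral coefficients. The Lefschetz statements are asserted with rational coefficients only. Even for a fixed \(X\), the proof needs the \(t\)-structure on all motives, because the objects \(N\) in Lemma~\ref{lem:symbols} have unbounded dimension.

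\begin{question}[Weaker hypotheses]
Does the conservativity of \(R\) imply the amplitude property?
\end{question}
By Theorem~\ref{thm:conservative}, a positive answer would make the two equivalent.

\begin{question}[The strength of Suslin's conjecture]
Does Suslin's conjecture alone imply the finite-dimensionality of Chow motives?
\end{question}
By Theorem~\ref{thm:nilpotence}, it would then imply smash-nilpotence as well.

\appendix
\section{A compact verification of the degree bounds}
The amplitude property is applied to three motives in the proof of Theorem~\ref{thm:main}. In the table, \(X\) is smooth projective of dimension \(n\), the subvariety \(Y_p\) is a linear section of codimension \(p\), and \(Y\) is an ample divisor. The Betti homology of each motive vanishes above the degree \(d\).
\[
\begin{array}{l|c|l}
 \text{motive}&d&\text{conclusion}\\ \hline
 M(X\smallsetminus Y_p)&n+p-1&H_kC_p(M(X))=0\text{ for }k\geq n+p\\
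 \text{fibre of }M(X)^\vee\to M(Y)^\vee&-n&L^qH^m\text{ of the fibre is zero for }m<n\\
 \text{fibre of }\lambda h^r\text{ on }M(X)^\vee&r-n-1&L^qH^m\text{ of the fibre is zero for }m\leq n-r
\end{array}
\]
Under \((q,m)=(n-p,2n-k)\), the range \(k\geq n+p\) becomes \(m\leq q\), and the borderline \(k=n+p-1\) becomes \(m=q+1\). The injectivity in degree \(d\) in Definition~\ref{def:amplitude} is needed for the case \(k=n+p\) of the first row. Proposition~\ref{prop:reduce} uses the borderline case of Suslin's conjecture, with \(p=1\) and \(k=n=2j\).

\begin{thebibliography}{99}
\bibitem{Andre}
Y.~Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses, vol.~17, Soc. Math. France, 2004.

\bibitem{Beilinson}
A.~Beilinson, \emph{Remarks on Grothendieck's standard conjectures}, in \emph{Regulators}, Contemp. Math., vol.~571, 2012, pp.~25--32. arXiv:1006.1116.

\bibitem{Bondarko}
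M.~V.~Bondarko, \emph{Weight structures vs.\ \(t\)-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{DeMu}
C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991), 201--219.

\bibitem{FrGriff}
E.~M.~Friedlander, \emph{Relative Chow correspondences and the Griffiths group}, Ann. Inst. Fourier \textbf{50} (2000), 1073--1098.

\bibitem{FHW}
E.~M.~Friedlander, C.~Haesemeyer, and M.~E.~Walker, \emph{Techniques, computations, and conjectures for semi-topological \(K\)-theory}, Math. Ann. \textbf{330} (2004), 759--807.

\bibitem{FLduality}
E.~M.~Friedlander and H.~B.~Lawson, Jr., \emph{Duality relating spaces of algebraic cocycles and cycles}, Topology \textbf{36} (1997), 533--565.

\bibitem{FM}
E.~M.~Friedlander and B.~Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. \textbf{110} (1994), no.~529.

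\bibitem{FV}
E.~M.~Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology}, in \emph{Cycles, Transfers, and Motivic Homology Theories}, Ann. of Math. Stud., vol.~143, 2000, pp.~138--187.

\bibitem{FW}
E.~M.~Friedlander and M.~E.~Walker, \emph{Rational isomorphisms between \(K\)-theories and cohomology theories}, Invent. Math. \textbf{154} (2003), 1--61.

\bibitem{Heller}
J.~Heller, \emph{Motivic strict ring spectra representing semi-topological cohomology theories}, Homology Homotopy Appl. \textbf{17} (2015), no.~2, 107--135.

\bibitem{HuAJ}
W.~Hu, \emph{Generalized Abel--Jacobi map on Lawson homology}, Amer. J. Math. \textbf{131} (2009), 1241--1260.

\bibitem{HuAb}
W.~Hu, \emph{Lawson homology for abelian varieties}, arXiv:1110.3505.

\bibitem{HuMassey}
W.~Hu, \emph{A secondary multiplicative structure on Lawson homology}, arXiv preprint, September 2026.

\bibitem{Huber}
A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. \textbf{9} (2000), 755--799; corrigendum, \textbf{13} (2004), 195--207.

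\bibitem{HK}
A.~Huber and B.~Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. \textbf{142} (2006), 907--936.

\bibitem{RC}
\emph{The integral Lawson cycle map for one-cycles on rational connected varieties}, preprint, arXiv:2612.14622, 2026.

\bibitem{Jannsen}
U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992), 447--452.

\bibitem{KS}
B.~Kahn and R.~Sebastian, \emph{Smash-nilpotent cycles on abelian 3-folds}, Math. Res. Lett. \textbf{16} (2009), 1007--1010.

\bibitem{Kimura}
S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem{Kleiman}
S.~L.~Kleiman, \emph{The standard conjectures}, in \emph{Motives}, Proc. Sympos. Pure Math., vol.~55, Part~1, 1994, pp.~3--20.

\bibitem{LF92}
P.~Lima-Filho, \emph{Lawson homology for quasiprojective varieties}, Compositio Math. \textbf{84} (1992), 1--23.

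\bibitem{LF93}
P.~Lima-Filho, \emph{On the generalized cycle map}, J. Differential Geom. \textbf{38} (1993), 105--129.

\bibitem{Nori}
M.~V.~Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. \textbf{111} (1993), 349--373.

\bibitem{SV96}
A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem{SV00}
A.~Suslin and V.~Voevodsky, \emph{Bloch--Kato conjecture and motivic cohomology with finite coefficients}, in \emph{The Arithmetic and Geometry of Algebraic Cycles}, Kluwer, 2000, pp.~117--189.

\bibitem{Vnil}
V.~Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Internat. Math. Res. Notices (1995), no.~4, 187--198.

\bibitem{Vtri}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in \emph{Cycles, Transfers, and Motivic Homology Theories}, Ann. of Math. Stud., vol.~143, 2000, pp.~188--238.

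\bibitem{VBK}
V.~Voevodsky, \emph{On motivic cohomology with \(\Z/l\)-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

\bibitem{Voineagu}
M.~Voineagu, \emph{Semi-topological \(K\)-theory for certain projective varieties}, arXiv:math/0601008.

\bibitem{Voisin}
C.~Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in \emph{Moduli of Vector Bundles}, Dekker, 1996, pp.~265--285.

\bibitem{Xu}
Z.~Xu, \emph{On hard Lefschetz conjecture on Lawson homology}, arXiv:1101.4990.
\end{thebibliography}
\end{document}
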